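\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Dec}{\mathrm{Dec}}
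\newcommand{\cell}{\mathrm{cell}}
\newcommand{\bin}{\mathrm{bin}}

\begin{document}

\begin{center}
{\LARGE High-dimensional estimation with missing data:\\[2pt] Computational limits from lattice problems}

\vspace*{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study Gaussian estimation problems under realizable contamination, where an $\epsilon$ fraction of the observations may be missing not at random. Statistical--computational gaps in this model are known only for restricted families of algorithms. We prove such gaps for all algorithms, assuming that key recovery for a standard fully homomorphic encryption scheme (circular Ring-LWE) takes nearly exponential time. For mean estimation in dimension $d$ with constant $\epsilon$, the minimax error from $d^2$ samples is of order $(\log d)^{-1/2}$. We show that no polynomial time estimator reaches error $(\log d)^{-\delta}$, for any $\delta>0$. For covariance estimation and linear regression, error $O(1/\log d)$ is statistically attainable, and we rule out error $(\log d)^{-1/2-\delta}$ in polynomial time. For regression, this determines the best polynomial time rate up to a factor $(\log d)^{o(1)}$. The same reduction shows that list-decodable Gaussian mean estimation is hard at any error polylogarithmic in the inverse fraction of inliers.
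\end{abstract}

\tableofcontents

\section{Introduction}

When the chance that an observation is missing depends on its value, the observed sample is biased. The \emph{realizable contamination model} of \cite{MVBWS24} bounds this bias and assumes nothing about its form. We use its all-or-nothing version. A point $X$ is drawn from a distribution $P$ on $\R^d$ and is replaced by the symbol $\star$ with a probability that is at most $\epsilon$ and may depend arbitrarily on $X$. The resulting laws on $\R^d\cup\{\star\}$ form the set
\begin{equation}\label{eq:model}
\cR(P,\epsilon)=\bigl\{Q:\ (1-\epsilon)P\le Q\le P\ \text{ as measures on }\R^d\bigr\}.
\end{equation}

Gaussian parameters can be estimated consistently in this model. For constant $\epsilon$, Verchand, Pensia, Haque and Kuditipudi \cite{VPHK26} showed that the minimax error from $n$ samples is of order $(\log(n/d))^{-1/2}$ for the mean and $(\log(n/d))^{-1}$ for the covariance. Their optimal estimators take exponential time. They, and independently Diakonikolas, Kane and Pittas \cite{DKP26} for the mean, proved that statistical query (SQ) algorithms and several related families cannot match these rates efficiently.

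Such lower bounds leave open whether the gaps are real. They are derived from non-Gaussian component analysis \cite{DKS17}, and some instances of that problem which are hard for SQ algorithms can be solved in polynomial time by lattice reduction \cite{ZSWB22,DK22}. Low-degree predictions can fail as well \cite{JV26}. In this paper we prove the gaps by reduction from a standard cryptographic problem. To our knowledge, these are the first computational lower bounds in the model that apply to all algorithms.

\subsection{Contributions}

Our lower bounds are conditional on Assumption~\ref{asm}, which says that recovering a Ring-LWE key in dimension $N$ from encryptions of its own bits takes time $2^{N^{1-o(1)}}$. Table~\ref{tab} summarizes them.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\toprule
& Statistically attainable & Attained in polynomial time & Hard (this paper)\\
\midrule
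Mean & $(\log d)^{-1/2}$ & any constant & $(\log d)^{-\delta}$\\
Covariance & $(\log d)^{-1}$ & any constant & $(\log d)^{-1/2-\delta}$\\
Regression & $(\log d)^{-1}$ & $(\log d)^{-1/2}\log\log d$ & $(\log d)^{-1/2-\delta}$\\
\bottomrule
\end{tabular}
\caption{Errors with polynomially many samples and $\epsilon$ a small constant. The first two columns follow from \cite{VPHK26}; see Section~\ref{sec:reg} for regression. The last holds for every $\delta>0$.}
\label{tab}
\end{table}

\paragraph{Mean estimation.} For each $\delta>0$ there is $c>0$ such that estimating the mean of $\sN(\theta,I_d)$ to error $\epsilon(\log d)^{-\delta}$ requires time more than $d^{(\log d)^c}$ (Theorem~\ref{thm:mean}). Thus the efficient rate is slower than every power of the minimax rate. If $\epsilon$ tends to one slowly, there is a regime in which consistent estimators exist but none of them is efficient.

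\paragraph{Covariance estimation.} Relative operator norm error $\epsilon(\log d)^{-1/2-\delta}$ is out of reach in the same running time (Theorem~\ref{thm:cov}).

\paragraph{Linear regression.} The same bound holds for regression with isotropic Gaussian covariates (Theorem~\ref{thm:reg}). The convex estimator of \cite{VPHK26} is therefore nearly optimal among polynomial time algorithms. It is not minimax optimal: regression has a gap too, contrary to what was previously stated.

\paragraph{List-decodable mean estimation.} The reduction also applies outside missing data. Suppose that an $\alpha$ fraction of the data comes from $\sN(\theta,I_d)$ and the rest is arbitrary. For every constant $C$, no polynomial time algorithm can output a list that contains a point within $\log^C(1/\alpha)$ of $\theta$ (Theorem~\ref{thm:list}).

\subsection{Further related work}

\paragraph{Missing data.} The closest works are \cite{VPHK26,DKP26}. For mean estimation with error $\rho$, both give SQ lower bounds of $d^{\widetilde\Omega(\epsilon^2/\rho^2)}$, along with algorithms that nearly match them for constant $\epsilon$. Those bounds are quantitatively stronger than ours and apply to fewer algorithms. When coordinates can be missing individually, the obstructions are statistical \cite{CKK26}.

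\paragraph{Hardness by reduction.} Many gaps for sparse problems have been derived from planted clique and its variants \cite{BR13,BB20}. Continuous LWE \cite{BRST21,GVV22} gives lattice-based hardness for Gaussian distributions with a rapidly oscillating perturbation in a hidden direction. The constraint \eqref{eq:model} calls for something different. The density must follow an exponential tilt, up to a factor close to one, far into both tails.

\paragraph{Tools.} Our table lookup is the usual homomorphic evaluation of a branching program \cite{GSW13,BV14,CGGI20}. Sparse secrets are used for a related purpose in \cite{GVV22}. Dividing decryption among the holders of secret shares is standard \cite{BD10}. Reading inner products from the middle coefficients of a polynomial product appears in \cite{RSSS17}, and powers of a root of unity serve as noise-friendly evaluation points in \cite{AL21}. We absorb decryption noise with the Laplace mechanism \cite{DMNS06}. The min--max statistic in \eqref{eq:psi} is modeled on an estimator of Juditsky and Nemirovski \cite{JN20}.

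\subsubsection*{Notation}
We write $\TV$ for total variation distance, $\phi_k$ for the density of $\sN(0,I_k)$, and $G$ for a standard Gaussian variable. The notation $x\in e^{\pm\eta}y$ means $e^{-\eta}y\le x\le e^\eta y$. We put $\lambda=\log\frac1{1-\epsilon}\ge\epsilon$. As is customary in reductions to continuous problems, algorithms may use real arithmetic and sample from standard univariate laws.

\section{Background}

\subsection{Circular Ring-LWE}

Let $N$ be a power of two and $q$ an odd integer. Put $\kappa=\lceil\log_2q\rceil$ and $\bA=\Z_q[Z]/(Z^N+1)$. For $f\in\bA$, let $\|f\|_\infty$ be the largest absolute value of its coefficients, represented in $(-q/2,q/2)$. A \emph{parameter family} specifies, for each $N$, efficiently computable integers $q$ and $B\ge1$ with
\[
N^{25}B\le q\le N^{O(1)},
\]
a key distribution on $\bA$, and an error distribution on $\{\se\in\bA:\|\se\|_\infty\le B\}$.

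Given a key $s$, an \emph{encryption of zero} is a pair $(a,as+\se)$, where $a\in\bA$ is uniform and $\se$ is an independent error \cite{LPR13}. Let $\mathbf g_1,\dots,\mathbf g_{2\kappa}\in\bA^2$ be the pairs $(2^j,0)$ and $(0,2^j)$ for $0\le j<\kappa$. A \emph{GSW encryption} of a bit $\beta$ is the list $(\mathbf z_j+\beta\mathbf g_j)_{j\le2\kappa}$, where the $\mathbf z_j$ are fresh encryptions of zero \cite{GSW13,CGGI20}.

\begin{definition}[Circular Ring-LWE]
Draw a key $s$. An \emph{instance} consists of $m=N\kappa+6N$ encryptions of zero $(a_j,b_j)$, and a GSW encryption of each of the $N\kappa$ binary digits of the coefficients of $s$. The task is to find $s$.
\end{definition}

\begin{assumption}\label{asm}
There is a parameter family such that, for every $c>0$, no randomized algorithm with running time $2^{N^{1-c}}$ finds $s$ with probability at least $1/2$ for all sufficiently large $N$.
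\end{assumption}

An instance is the public information of a fully homomorphic encryption scheme. Security in the presence of an encrypted key is the standard assumption behind such schemes; see \cite{MV24}. We need only the hardness of key recovery, from polynomially many ciphertexts. For polynomial $q$, a uniform key and Gaussian errors of width $N$, the best attacks we know of take time $2^{\Theta(N)}$. Slightly subexponential attacks are known for short keys \cite{KF15} (see also \cite{GHH26}), but the assumption does not require short keys.

The next lemma, proved in Appendix~\ref{app:aux}, gives two properties of a typical instance.

\begin{lemma}\label{lem:regular}
For large $N$, with probability at least $1-2^{1-N}$ the instance is \emph{regular}, meaning that:
\begin{enumerate}
\item[(a)] for uniform $x\in\{0,1\}^m$, the sum $\sum_jx_ja_j$ is within $2^{-2N}$ of uniform in total variation;
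\item[(b)] $s$ is the only element of $\bA$ with $\|b_j-a_js\|_\infty\le B$ for all $j\le m$.
\end{enumerate}
\end{lemma}

\subsection{Multiplicative closeness}

Write $Q\approx_{\eta,\nu}P$ if some probability measure $Q'$ satisfies $\TV(Q,Q')\le\nu$ and $e^{-\eta}P\le Q'\le e^\eta P$. We use the following rules, also proved in Appendix~\ref{app:aux}.

\begin{lemma}\label{lem:close}
\begin{enumerate}
\item[(a)] The relation is preserved by Markov kernels. If $Q_y\approx_{\eta,\nu_y}P_y$ for each value of a random variable $y$, then the joint laws with $y$ satisfy $Q\approx_{\eta,\E\nu_y}P$.
\item[(b)] If $Q\approx_{\eta,\nu}P$ and $P\approx_{\eta',\nu'}R$, then $Q\approx_{2\eta+\eta',\,\nu+2e^\eta\nu'}R$.
\item[(c)] Suppose that $\mathrm dQ/\mathrm dP\in e^{\pm\eta}C$ on a set $\cG$, for a constant $C>0$, and that $P(\cG^c),Q(\cG^c)\le\nu<1$. Then $Q\approx_{2\eta,\nu}P$.
\item[(d)] Let $Q\approx_{\lambda/2,\nu}P$. Draw from $Q$, and replace the result by $\star$ with probability $1-e^{-\lambda/2}$. The law obtained is within $\nu$ of a member of $\cR(P,\epsilon)$ in total variation.
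\end{enumerate}
\end{lemma}

\section{Simulating a biased Gaussian sample from an encrypted key}\label{sec:sim}

This section describes an algorithm that reads an instance and produces samples multiplicatively close to a Gaussian whose mean encodes $s$.

\subsection{Warm-up: Biasing entries at unknown positions}

Arrange the $d$ coordinates as a table with $k$ rows. The mean is supported on one entry in each row, which we call \emph{hidden}. Its position is a short linear function of $s$, called a \emph{share}. Since shares are much shorter than the key, $d$ is much smaller than the time needed to find $s$. We must bias the hidden entries without knowing where they are, and leave all other entries independent.

Fill the table with uniform residues modulo $q$. From the encrypted key we can compute an encryption of the sum of the hidden entries. Decryption is linear in $s$, so it is a sum of terms that each depend on one share. From every entry, subtract the term that its position would contribute if it were the true share. The other entries remain uniform, while the hidden ones now sum to nearly zero.

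This creates one linear relation, and we need almost $k$ of them. The ring structure lets a single ciphertext create many. After a few rounds, the hidden entries lie near a public set $\cC$ with $\log|\cC|\le r$, where $r$ is a small power of $\log d$.

We then relabel the values in each row by a random permutation and convert them to Gaussians. We tilt the law of the permutations so that \emph{every} element of $\cC$ is converted to a Gaussian vector with nearly the desired shift $\rho$. Not knowing the right element costs a factor $e^{O(\rho\sqrt r)}$ in the density. The missingness mechanism can absorb this factor when $\rho\lesssim\epsilon/\sqrt r$.

\subsection{Preliminaries}

Fix $\delta\in(0,1)$ and a parameter family. From now on $N$ is sufficiently large, and implied constants may depend on $\delta$ and on the family. Set
\[
t=\lceil8/\delta\rceil,\qquad c=\frac1{2t^2},\qquad r=N^{5/t}.
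\]
Let $K$ and $w$ be the smallest powers of two with $K\ge N^{3/t}$ and $w\ge N^{2c}$. Put $k=K^t$, $N'=2N/K$ and $L=N'/w$. Then $2w\le K\le N'$, $L$ is an integer, and $N^3\le k\le2^tN^3$.

\paragraph{Roots of unity.} Let $\zeta=Z^{N'}\in\bA$, so that $\zeta^{K/2}=-1$. Let $\bO=\Z_q[\zeta]$, a subring with $q^{K/2}$ elements, and let $\Gamma=\{1,\zeta,\dots,\zeta^{K-1}\}$. Multiplication by an element of $\Gamma$ permutes coefficients up to sign, so it preserves $\|\cdot\|_\infty$.

If $\xi\in\Gamma\setminus\{1\}$, then some power of $\xi$ equals $-1$. Hence $1-\xi$ divides $2$, which is a unit. So distinct elements of $\Gamma$ differ by units, and Lagrange interpolation is valid on any subset of $\Gamma$. In particular, each function $F:\Gamma^t\to\bO$ has a unique expansion
\begin{equation}\label{eq:dft}
F(\bxi)=\sum_{\bj\in\{0,\dots,K-1\}^t}\widehat F(\bj)\,\bxi^{\bj},\qquad\text{where}\qquad\widehat F(\bj)=k^{-1}\sum_{\bxi\in\Gamma^t}\bxi^{-\bj}F(\bxi).
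\end{equation}

\paragraph{Shares and the hidden direction.} Each $f\in\bA$ is uniquely a sum $\sum_{j=0}^{N'-1}f_{[j]}Z^j$ with $f_{[j]}\in\bO$. The share of $s$ at $\xi\in\Gamma$ is
\[
S_\xi(s)=\Bigl(\sum_{i=0}^{w-1}s_{[i+wl]}\,\xi^i\Bigr)_{0\le l<L}\in\bO^L.
\]
Any $w$ shares at distinct points determine $s$, by interpolation.

Our tables have rows indexed by $\Gamma^t$, which we identify with $[k]$, and columns indexed by $\cU=(\bO^L)^t$. They have $d=k|\cU|=kq^{tN/w}$ entries. The hidden entry of row $\bxi$ is in column
\[
u^\star_{\bxi}=\bigl(S_{\xi_1}(s),\dots,S_{\xi_t}(s)\bigr).
\]
Let $v\in\R^d$ be the unit vector that equals $k^{-1/2}$ at the hidden entries and zero elsewhere.

\paragraph{The set $\cC$.} For $f\in\bO$, let $\mathrm{ct}(f)\in\Z_q$ be its constant coefficient. Define the subgroup
\[
\cC=\bigl\{(\mathrm{ct}\,p(\bxi))_{\bxi\in\Gamma^t}:\ p\text{ is a polynomial over }\bO\text{ of degree less than }w\text{ in each variable}\bigr\}\subseteq\Z_q^k.
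\]
There are $q^{w^tK/2}=\exp\{O(N^{4/t}\log N)\}$ such polynomials, and $\log d\asymp N^{1-2c}\log N$. Therefore
\begin{equation}\label{eq:params}
2e|\cC|\le e^r,\qquad r\le(\log d)^{2\delta/3},\qquad16\log d\le N\le(\log d)^{1+\delta/4},\qquad(\log d)^{1+c}=o(N^{1-c}).
\end{equation}
Moreover, $e^r$, $e^{9\sqrt N}$ and $k^w$ are all at most $d$.

\subsection{Main result}

\begin{theorem}[Simulation]\label{thm:sim}
There is a randomized algorithm that takes an instance and a number $\rho\in[-1,1]$, runs in time $\poly(d)$, and outputs a vector in $\R^d$. For every regular instance, the law $Q_\rho$ of the output satisfies
\[
Q_\rho\approx_{\eta,\nu}\sN(\rho v,I_d),\qquad\text{with}\quad\eta=3|\rho|\sqrt r+2N^{-2}\quad\text{and}\quad\nu=e^{-N}.
\]
\end{theorem}

This theorem is unconditional. Its two steps meet at the following distribution. Put $E=3k\kappa^2N^2B$ and $\sigma=N^2k^2E$.

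\begin{definition}[Planted table]\label{def:planted}
Let $g$ be uniform on $\cC$. Let $\ell_1,\dots,\ell_k$ be independent integers with $\bP(\ell_i=j)\propto e^{-|j|/\sigma}$, independent of $g$. A \emph{planted table} has hidden entries $g_i+\ell_i\bmod q$. Its other entries are uniform on $\Z_q$ and independent of each other and of $(g,\ell)$. We denote its law by $\Pi_s$.
\end{definition}

\begin{proposition}\label{prop:table}
From a regular instance, one can sample in time $\poly(d)$ a table whose law $\Pi$ satisfies $\Pi\approx_{N^{-2},\,k2^{-2N}}\Pi_s$.
\end{proposition}

\begin{proposition}\label{prop:tilt}
For each $\rho\in[-1,1]$ there is a randomized map from tables to $\R^d$, computable in time $\poly(d)$ without knowledge of $s$, that sends $\Pi_s$ to a law $Q\approx_{3|\rho|\sqrt r,\,e^{-2N}}\sN(\rho v,I_d)$.
\end{proposition}

We prove the propositions in Appendices~\ref{app:table} and~\ref{app:tilt}. Theorem~\ref{thm:sim} follows by composing them and applying Lemma~\ref{lem:close}(a,b), since $k2^{-2N}+6e^{-2N}\le e^{-N}$.

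\section{Computational limits of mean and covariance estimation}

Throughout, $\epsilon=\epsilon_d\in[1/\log d,1)$ is an efficiently computable sequence known to the estimator. An estimator is \emph{$c$-efficient} if its running time in dimension $d$, and hence its sample size, is at most $d^{(\log d)^c}$. It \emph{attains error} $\rho_d$ if, for all large $d$ and every distribution in the model, its error is at most $\rho_d$ with probability at least $2/3$.

In the four theorems below, Assumption~\ref{asm} is in force, $\delta\in(0,1)$ is arbitrary, and $c=\frac12\lceil8/\delta\rceil^{-2}$. Their proofs are in Appendix~\ref{app:lb}.

\subsection{Mean estimation}

\begin{theorem}[Lower bound for mean estimation]\label{thm:mean}
Given i.i.d.\ samples from $Q\in\cR(\sN(\theta,I_d),\epsilon)$ with $\|\theta\|_2\le1$, no $c$-efficient estimator of $\theta$ attains $\ell_2$ error
\[
\frac12\min\Bigl\{1,\ \frac{\log\frac1{1-\epsilon}}{(\log d)^\delta}\Bigr\}.
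\]
\end{theorem}

We make three comparisons. First, let $\epsilon$ be constant and $\delta<1/2$. By \cite[Theorem 3.1]{VPHK26}, the error in Theorem~\ref{thm:mean} is statistically attainable from $d^{1+o(1)}$ samples. The theorem rules out a polynomial time estimator with any polynomial number of samples.

Second, the sum-of-squares estimator of \cite{VPHK26} reaches this error in time $d^{(\log d)^{O(\delta)}}$. So the complexity of the problem at this accuracy is quasi-polynomial, and no smaller.

Third, take $1-\epsilon=\exp\{-(\log d)^\delta\}$ with $\delta<1/2$. The minimax error from $d^2$ samples is then of order $(\log d)^{\delta-1/2}$, which tends to zero. No polynomial time estimator attains error $1/2$.

\subsection{Covariance estimation}

\begin{theorem}[Lower bound for covariance estimation]\label{thm:cov}
Given i.i.d.\ samples from $Q\in\cR(\sN(0,\Sigma),\epsilon)$, no $c$-efficient estimator attains
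\[
\bigl\|\Sigma^{-1/2}\widehat\Sigma\Sigma^{-1/2}-I_d\bigr\|_{\rm op}\le\epsilon(\log d)^{-1/2-\delta}.
\]
\end{theorem}

For constant $\epsilon$ and $n=d^2$, the minimax error is of order $1/\log d$ \cite[Theorem 3.2]{VPHK26}. The efficient rate is thus at best about the square root of the minimax rate.

\subsection{List-decodable mean estimation}

\begin{theorem}[Lower bound for list decoding]\label{thm:list}
Let $\alpha=\exp\{-(\log d)^\delta\}$. Given i.i.d.\ samples from a distribution $Q\ge\alpha\,\sN(\theta,I_d)$, no $c$-efficient algorithm outputs a list whose closest element to $\theta$ attains $\ell_2$ error $\{\log(1/\alpha)\}^{1/(4\delta)}$.
\end{theorem}

Here $1/\alpha=d^{o(1)}$, and the length of the list is limited only by the running time. Error $O(\sqrt{\log(1/\alpha)})$ is statistically attainable from polynomially many samples, and an SQ lower bound was known \cite{DKS18}.

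\section{Computational limits of linear regression}\label{sec:reg}

Let $P_\theta$ be the law of $(X,Y)$, where $X\sim\sN(0,I_d)$ and $Y\mid X\sim\sN(X^\top\theta,1)$. As in \cite{VPHK26}, a pair is either observed in full or missing.

\begin{theorem}[Lower bound for linear regression]\label{thm:reg}
Given i.i.d.\ samples from $Q\in\cR(P_\theta,\epsilon)$ with $\|\theta\|_2\le1$, no $c$-efficient estimator of $\theta$ attains $\ell_2$ error $\epsilon(\log d)^{-1/2-\delta}$.
\end{theorem}

For constant $\epsilon$ and $n=d^2$, the convex estimator in \cite[Theorem 5.1]{VPHK26} has error $O(\log\log d/\sqrt{\log d})$. The best polynomial time rate is therefore $(\log d)^{-1/2+o(1)}$.

That theorem also states a minimax lower bound of order $(\log(n/d))^{-1/2}$, which would make ours vacuous. This part of it is incorrect, as the covariance upper bound in the same paper shows. The covariance of $(X,Y)$ is $\Sigma=WW^\top$ with $W=\bigl(\begin{smallmatrix}I_d&0\\\theta^\top&1\end{smallmatrix}\bigr)$. An estimate with relative error $\Delta<1$ has the form $\widehat\Sigma=W(I+H)W^\top$ with $\|H\|_{\rm op}=\Delta$. Then
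\[
\bigl\|\widehat\Sigma_{XX}^{-1}\widehat\Sigma_{XY}-\theta\bigr\|_2=\bigl\|(I_d+H_{XX})^{-1}H_{XY}\bigr\|_2\le\frac{\Delta}{1-\Delta}.
\]
Hence the minimax error for regression is $O(1/\log(n/d))$, and Theorem~\ref{thm:reg} establishes a gap.\footnote{In the proof of the minimax lower bound in \cite{VPHK26}, the term $\gamma^2(v^\top x)^2/2$ of a log-likelihood ratio is replaced by $\gamma^2(v^\top x)^2$. This removes a contribution of order $\gamma^2$ from the KL divergence.}

\section{Discussion}

Under a standard assumption from homomorphic encryption, we showed that realizable contamination has statistical--computational gaps for all algorithms:
\begin{itemize}
\item For the \emph{mean}, the efficient rate is slower than every negative power of $\log d$.
\item For the \emph{covariance}, it is no faster than $(\log d)^{-1/2-o(1)}$.
\item For \emph{regression}, it equals $(\log d)^{-1/2+o(1)}$.
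\end{itemize}

Our results fall short of the SQ predictions in two respects. For constant $\epsilon$, those predict that no efficient estimator of the mean or covariance is consistent. Our reduction cannot show this, because $|\cC|$ grows with $d$. They also predict time $d^{\widetilde\Omega(1/\rho^2)}$ for estimating the mean to error $\rho$, whereas at $\rho=(\log d)^{-\delta}$ we obtain $d^{(1/\rho)^{\Omega(\delta)}}$. It would be interesting to close either gap, and to remove circularity from the assumption.

\appendix

\section{Proofs for the simulation}

\subsection{Planting the table: Proof of Proposition~\ref{prop:table}}\label{app:table}

For a ciphertext $\bc=(a,b)\in\bA^2$, define $\varphi(\bc)=b-as$. This map is $\bA$-linear. We first show how to compute a ciphertext for any function of a hidden position, and then how to decrypt it partially from one share.

\begin{lemma}[Table lookup]\label{lem:lookup}
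Given the instance, a row $\bxi$ and a function $f:\cU\to\bA$, one can compute in time $\poly(d)$ a ciphertext $\bc$ with $\|\varphi(\bc)-f(u^\star_{\bxi})\|_\infty\le2\kappa^2N^2B$.
\end{lemma}

\begin{proof}
Any $\bh\in\bA^2$ can be written as $\sum_{j\le2\kappa}h_j\mathbf g_j$, where each $h_j\in\bA$ has coefficients in $\{0,1\}$. For a GSW encryption $\mathbf C=(\mathbf z_j+\beta\mathbf g_j)_j$, put $\mathbf C\odot\bh=\sum_jh_j(\mathbf z_j+\beta\mathbf g_j)$. Since $\|h_j\varphi(\mathbf z_j)\|_\infty\le NB$,
\[
\|\varphi(\mathbf C\odot\bh)-\beta\varphi(\bh)\|_\infty\le2\kappa NB.
\]
Write $s=\sum_{j=1}^{N\kappa}\beta_j\omega_j$, where the $\beta_j$ are the binary digits of $s$ and each $\omega_j$ is a known element $2^iZ^l$. Let $\mathbf C_j$ be the encryption of $\beta_j$. The map $H:s\mapsto u^\star_{\bxi}$ is additive and known. For all $u\in\cU$, define $\bh_{N\kappa}[u]=(0,f(u))$ and, recursively,
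\[
\bh_{j-1}[u]=\bh_j[u]+\mathbf C_j\odot\bigl(\bh_j[u+H\omega_j]-\bh_j[u]\bigr).
\]
Then $\varphi(\bh_{j-1}[u])$ is within $2\kappa NB$ of $\varphi(\bh_j[u+\beta_jH\omega_j])$. Following these $N\kappa$ steps from $u=0$ shows that $\bc=\bh_0[0]$ has the stated property.
\end{proof}

Extend the notation $f_{[j]}$ to all integers $j$ by setting $f_{[j]}=(Z^{-j}f)_{[0]}$. This agrees with the earlier definition for $0\le j<N'$. As $f\mapsto f_{[0]}$ is $\bO$-linear,
\begin{equation}\label{eq:conv}
(as)_{[j]}=\sum_{i=0}^{N'-1}a_{[j-i]}\,s_{[i]}.
\end{equation}
For $\bc=(a,b)$, $\xi\in\Gamma$ and $y=(y_l)_{l<L}\in\bO^L$, define
\[
\Dec_{\bc}(\xi,y)=\sum_{j=w}^{K-1}b_{[j]}\xi^j-\sum_{l=0}^{L-1}y_l\sum_{j=0}^{K-1}a_{[j-wl]}\,\xi^j.
\]

\begin{lemma}[Partial decryption]\label{lem:dec}
For each $\bc$ there is a polynomial $p$ over $\bO$ of degree less than $w$ such that
\[
\Dec_{\bc}\bigl(\xi,S_\xi(s)\bigr)=\sum_{j=w}^{K-1}\varphi(\bc)_{[j]}\,\xi^j+p(\xi)\qquad\text{for all }\xi\in\Gamma.
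\]
\end{lemma}

\begin{proof}
At $y=S_\xi(s)$, the subtracted term equals
\[
\sum_{l<L}\ \sum_{i<w}\ \sum_{j'<K}s_{[i+wl]}\,a_{[j'-wl]}\,\xi^{i+j'}.
\]
Since $\xi^K=1$, an exponent $i+j'\ge K$ reduces to one below $w$. For $w\le j<K$, the coefficient of $\xi^j$ is therefore $\sum_{l,i}s_{[i+wl]}a_{[j-i-wl]}$. This is $(as)_{[j]}$ by \eqref{eq:conv}.
\end{proof}

\paragraph{The algorithm.} Draw a table $A^{(0)}$ with independent uniform entries in $\bO$. We update it in rounds $h=1,\dots,t$, and write $F_h(\bxi)=A^{(h)}_{\bxi}[u^\star_{\bxi}]$ for the hidden entries after round $h$. Let
\[
J_h=\bigl\{\bj\in\{0,\dots,K-1\}^t:\ j_1,\dots,j_{h-1}<w,\ j_h=0\bigr\}.
\]
For $\bj\in J_h$, let $\bj(j)$ denote $\bj$ with its $h$th coordinate replaced by $j$, and consider
\[
\mu_{\bj}=\sum_{j=w}^{K-1}\widehat F_{h-1}\bigl(\bj(j)\bigr)Z^j\in\bA.
\]
Because $K\le N'$, we have $(\mu_{\bj})_{[j]}=\widehat F_{h-1}(\bj(j))$ for $w\le j<K$. By \eqref{eq:dft}, $\mu_{\bj}=\sum_{\bxi}f_{\bxi}(u^\star_{\bxi})$ for the known functions
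\[
f_{\bxi}(u)=k^{-1}A^{(h-1)}_{\bxi}[u]\sum_{j=w}^{K-1}\bxi^{-\bj(j)}Z^j.
\]
Apply Lemma~\ref{lem:lookup} to each $f_{\bxi}$ and add the results. Then add $\sum_{i\le m}x_i(a_i,b_i)$ for a fresh uniform $x\in\{0,1\}^m$. This gives a ciphertext $\bc_{\bj}$ with
\begin{equation}\label{eq:noise}
\|\varphi(\bc_{\bj})-\mu_{\bj}\|_\infty\le2k\kappa^2N^2B+mB\le E.
\end{equation}
For every row $\bxi$ and column $u=(u_1,\dots,u_t)$, set
\begin{equation}\label{eq:update}
A^{(h)}_{\bxi}[u]=A^{(h-1)}_{\bxi}[u]-\sum_{\bj\in J_h}\bxi^{\bj}\,\Dec_{\bc_{\bj}}(\xi_h,u_h).
\end{equation}
After round $t$, draw $g$ and $\ell$ as in Definition~\ref{def:planted} and output the table
\[
A_i[u]=\mathrm{ct}\bigl(A^{(t)}_i[u]\bigr)+g_i+\ell_i\bmod q.
\]
The running time is $\poly(d)$.

\paragraph{The hidden entries.} Evaluate \eqref{eq:update} at the hidden entries and apply Lemma~\ref{lem:dec}. Round $h$ changes the coefficient $\widehat F(\bj)$ only if $j_1,\dots,j_{h-1}<w$. If in addition $j_h\ge w$, then $\|\widehat F_h(\bj)\|_\infty\le E$ by \eqref{eq:noise}.

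Now take any $\bj$ with a coordinate at least $w$, and let $h$ be the first such coordinate. Its coefficient becomes small in round $h$ and is not changed afterwards. So $F_t$ is a polynomial of degree less than $w$ in each variable, plus at most $k$ monomials with coefficients of norm at most $E$. Hence
\begin{equation}\label{eq:near}
\bigl(\mathrm{ct}\,F_t(\bxi)\bigr)_{\bxi}=g'+z\bmod q,\qquad\text{for some }g'\in\cC\text{ and }z\in\Z^k\text{ with }\|z\|_1\le k^2E.
\end{equation}

\paragraph{The other entries.} The algorithm uses at most $tK^{t-1}\le k$ ciphertexts $\bc_{\bj}$. By Lemma~\ref{lem:regular}(a), each random sum $\sum_ix_i(a_i,b_i)$ can be coupled, with failure probability at most $2^{-2N}$, to a pair $(a,as+\se)$ in which $a$ is exactly uniform and $\|\se\|_\infty\le mB$. We analyze the process that uses independent pairs of the latter kind, at a cost of $k2^{-2N}$ in total variation.

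In this process \eqref{eq:near} still holds. The first component of each $\bc_{\bj}$ is uniform given the past, so these components are jointly independent of $A^{(0)}$. The second component of $\bc_{\bj}$ enters \eqref{eq:update} only through a term that is constant along each row. For $u\ne u_i^\star$, it follows that
\[
\Delta_i[u]:=A_i[u]-A_i[u_i^\star]=\mathrm{ct}\bigl(A^{(0)}_i[u]-A^{(0)}_i[u_i^\star]\bigr)+(\text{a function of the first components}).
\]
The differences $\Delta_i[u]$ are therefore independent and uniform on $\Z_q$.

Finally, condition on everything drawn before $g$ and $\ell$. This fixes $\Delta$, $g'$ and $z$. The hidden entries of $A$ are $(g+g')+(\ell+z)$, and $g+g'$ is uniform on $\cC$. Shifting $\ell$ by $z$ changes its mass function by a factor within $e^{\pm\|z\|_1/\sigma}$, and $\|z\|_1/\sigma\le N^{-2}$. So the joint mass function of $\Delta$ and the hidden entries is within a factor $e^{\pm N^{-2}}$ of the product of the uniform law and the law of $g+\ell$. That product is their law under $\Pi_s$, and together they determine the table. \qed

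\subsection{Tilting the table: Proof of Proposition~\ref{prop:tilt}}\label{app:tilt}

Put $M=k^2$ and $\Lambda=4\sqrt N$. Partition $\R$ into consecutive intervals $I_1,\dots,I_M$, each of standard Gaussian measure $1/M$. Let $\bin(x)$ be the index of the interval containing $x$, and let $\psi(b)=\E[G\mid G\in I_b]$. By Jensen's inequality,
\begin{equation}\label{eq:mgf}
\frac1M\sum_{b=1}^Me^{y\psi(b)}\le e^{y^2/2}\quad\text{for all }y\in\R,\qquad\text{and hence}\qquad\max_b|\psi(b)|\le\sqrt{2\log M}.
\end{equation}

\paragraph{The algorithm.} Given a table $A$, proceed as follows.
\begin{enumerate}
\item Draw $o_1,\dots,o_k$ uniformly from $[0,1)$. For $y\in\Z_q$ and $U\in[0,1)$, let
\[
\cell_i(y,U)=1+\bigl\lfloor M\cdot\bigl((o_i+(y+U)/q)\bmod1\bigr)\bigr\rfloor\in[M].
\]
Give each entry the label $\cell_i(A_i[u],U_{i,u})$, with independent uniform $U_{i,u}$. Let $\cF=\{(\cell_i(g_i,0))_{i\le k}:g\in\cC\}\subseteq[M]^k$.
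\item For a tuple $\pi=(\pi_1,\dots,\pi_k)$ of permutations of $[M]$ and for $\tau,\tau'\in[M]^k$, let
\begin{equation}\label{eq:psi}
V(\tau,\tau')=\frac1{\sqrt k}\sum_{i=1}^k\ \sum_{b\in\{\tau_i,\tau'_i\}}\psi(\pi_i(b)),\qquad\Psi(\pi)=\Bigl[\min_{\tau\in\cF}\max_{\tau'\in\cF}V(\tau,\tau')\Bigr]_\Lambda.
\end{equation}
The inner sum has one term when $\tau_i=\tau_i'$, and $[\cdot]_\Lambda$ denotes clipping to $[-\Lambda,\Lambda]$. Draw $\pi$ with probability proportional to $e^{\rho\Psi(\pi)}$.
\item Replace each entry of row $i$ having label $b$ by an independent draw of $G$ conditioned on $G\in I_{\pi_i(b)}$.
\end{enumerate}
Step 2 is carried out by rejection sampling, with acceptance probability at least $e^{-2\Lambda}$. Stopping after $e^{9\sqrt N}$ trials changes the law by at most $e^{-3N}$. Since $|\cF|\le e^r\le d$, the running time is $\poly(d)$.

Let $A\sim\Pi_s$. The labels of the non-hidden entries are independent and uniform, even given $o$, $\pi$ and the hidden labels. These entries thus become independent standard Gaussians, independent of the hidden ones. It remains to compare the output $x\in\R^k$ at the hidden entries with $P=\sN(\rho k^{-1/2}\mathbf1,I_k)$.

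\paragraph{The hidden labels are near $\cF$.} Let $\tau^\star\in[M]^k$ be the hidden labels, and let $\tau^0=(\cell_i(g_i,0))_i\in\cF$, with $g$ as in Definition~\ref{def:planted}. Given $g$, the events $\tau_i^\star\ne\tau_i^0$ are independent. As $o_i$ is uniform and $\E|\ell_i|\le\sigma$, each has probability at most $M(\sigma+1)/q$. The number $T$ of these events satisfies
\begin{equation}\label{eq:cross}
\E T\le\frac{kM(\sigma+1)}q\le\frac{6k^6\kappa^2N^4B}q\le\frac12,
\end{equation}
because $k=O(N^3)$ and $q\ge N^{25}B$. By independence $\E e^T\le3$, so $\bP(T>3N)\le3e^{-3N}$. From now on we condition on $o$, $g$ and $\tau^\star$, and assume that $T\le3N$.

\paragraph{The density of the hidden entries.} If $\pi$ were uniform, $x$ would be standard Gaussian. Under the law in Step 2, its density is therefore proportional to $\phi_k(x)h(x)$, where
\[
h(x)=\E_x\,e^{\rho\Psi(\pi)}
\]
and $\E_x$ refers to independent permutations that are uniform subject to $\pi_i(\tau_i^\star)=\bin(x_i)$. Define
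\[
\bar x=\frac1{\sqrt k}\sum_ix_i,\qquad\bar\psi(x)=\frac1{\sqrt k}\sum_i\psi(\bin(x_i)),\qquad\Xi=\max_{\tau'\in\cF}\bigl|V(\tau^\star,\tau')-\bar\psi(x)\bigr|.
\]
Under $\E_x$, the difference $V(\tau^\star,\tau')-\bar\psi(x)$ is a sum of at most $k$ independent terms $k^{-1/2}\psi(b_i)$. Each $b_i$ is uniform on $M-1$ elements of $[M]$. By \eqref{eq:mgf} and \eqref{eq:params}, for $y>0$,
\[
\E_xe^{y\Xi}\le2|\cF|\Bigl(\frac M{M-1}\Bigr)^ke^{y^2/2}\le e^{r+y^2/2}.
\]
Take $y=\sqrt{2r}\ge|\rho|$. Jensen's inequality gives
\begin{equation}\label{eq:xi}
\E_xe^{|\rho|\Xi}\le e^{|\rho|\sqrt{2r}}\qquad\text{and}\qquad\E_xe^{-|\rho|\Xi}\ge e^{-|\rho|\sqrt{2r}}.
\end{equation}

Next we bound the min--max. For every $\tau'$,
\[
|V(\tau^0,\tau')-V(\tau^\star,\tau')|\le\frac{2T\sqrt{2\log M}}{\sqrt k}\le1.
\]
Since $\tau^0\in\cF$ and $V$ is symmetric,
\[
\bar\psi(x)-\Xi-1\le\min_{\tau\in\cF}V(\tau,\tau^0)\le\min_{\tau\in\cF}\max_{\tau'\in\cF}V(\tau,\tau')\le\max_{\tau'\in\cF}V(\tau^0,\tau')\le\bar\psi(x)+\Xi+1.
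\]
Consider the set
\begin{equation}\label{eq:good}
\cG=\Bigl\{x\in\R^k:\ |\bar x|\le\Lambda\ \text{ and }\ \sum_i|x_i-\psi(\bin(x_i))|\le N^{5/4}\Bigr\}.
\end{equation}
On $\cG$ we have $|\bar\psi(x)-\bar x|\le N^{-1/4}$, and clipping cannot increase the distance to $\bar x$. Hence $|\Psi-\bar x|\le\Xi+2$, and \eqref{eq:xi} yields
\[
h(x)\in e^{\pm|\rho|(\sqrt{2r}+2)}\,e^{\rho\bar x}\qquad\text{for all }x\in\cG.
\]
The density of $P$ is proportional to $\phi_k(x)e^{\rho\bar x}$.

\paragraph{The exceptional set.} By Lemma~\ref{lem:quant} below, the standard Gaussian measure of $\cG^c$ is at most $2e^{-8N}+e^{1-N^{5/4}}\le3e^{-8N}$. The density of $x$ is at most $e^{2\Lambda}\phi_k$, so $x\notin\cG$ with probability at most $e^{-3N}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:bad}
P(\cG^c)\le e^{\rho^2/2}\sqrt3\,e^{-4N}\le e^{-3N}\qquad\text{whenever }|\rho|\le N^{1/4}.
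\end{equation}
Since $2(\sqrt{2r}+2)\le3\sqrt r$, Lemma~\ref{lem:close}(c) shows that the conditional law of $x$ is $\approx_{3|\rho|\sqrt r,\,e^{-3N}}P$. We remove the conditioning with Lemma~\ref{lem:close}(a). The total additive error is at most $5e^{-3N}\le e^{-2N}$. \qed

\section{Proofs of computational lower bounds}\label{app:lb}

In each proof we take an estimator that contradicts the theorem and run it in the dimension $d=d(N)$ of Section~\ref{sec:sim}, or in dimension $d+1$. Its samples come from independent runs of a simulator on the given instance. For a regular instance, each will be within $3e^{-N}$ in total variation of one fixed distribution in the model.

By \eqref{eq:params}, the number of samples and the total running time are at most $2^{N^{1-c}}$. The estimator therefore succeeds with probability at least $2/3-o(1)$. When it succeeds, we obtain a vector within $1/2$ of $v$. The following lemma then recovers the key, contradicting Assumption~\ref{asm}.

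\begin{lemma}\label{lem:decode}
Given a regular instance and a vector $\widehat v$, one can compute in time $\poly(d)$ either $s$ or a failure symbol. The result is $s$ whenever $\|\widehat v-v\|_2\le1/2$.
\end{lemma}

\begin{proof}
Select a largest entry of $\widehat v$ in each row. If it is not the hidden entry, the row contributes at least $1/(2k)$ to $\|\widehat v-v\|_2^2$. So at least $k/2$ rows are correct, and they include at least $K/2\ge w$ distinct values of $\xi_1$. For each of the at most $k^w$ sets of $w$ rows with distinct $\xi_1$, interpolate a candidate key from the first components of the selected columns. Test each candidate with Lemma~\ref{lem:regular}(b).
\end{proof}

In the next two subsections we set
\[
\rho=\min\Bigl\{1,\frac\lambda{24\sqrt r}\Bigr\},\qquad\eta=3\rho\sqrt r+2N^{-2}\le\frac\lambda8+2N^{-2},
\]
and use the fact that $\lambda\ge\epsilon\ge1/N$.

\subsection{Mean estimation: Proof of Theorem~\ref{thm:mean}}

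Since $\eta\le\lambda/2$, Theorem~\ref{thm:sim} and Lemma~\ref{lem:close}(d) produce samples within $e^{-N}$ of a member of $\cR(\sN(\rho v,I_d),\epsilon)$. By \eqref{eq:params}, $\rho\ge\min\{1,\lambda(\log d)^{-\delta}\}$. On success the estimate $\widehat\theta$ has error at most $\rho/2$, and we apply Lemma~\ref{lem:decode} to $\widehat\theta/\rho$. \qed

\subsection{Regression and covariance estimation: Proofs of Theorems~\ref{thm:reg} and~\ref{thm:cov}}

Let $\gamma=\rho/\Lambda$, where $\Lambda=4\sqrt N$. By \eqref{eq:params},
\[
\gamma\ge\frac{\epsilon}{96\sqrt{rN}}\ge8\epsilon(\log d)^{-1/2-\delta}.
\]
Draw $Y\sim\sN(0,1)$. If $|Y|\le\Lambda$, draw $X\sim Q_{\gamma Y}$ by Theorem~\ref{thm:sim}, and otherwise set $X=0$. Let $Q$ be the law of $(X,Y)$. Let $P'$ be the law under which $Y\sim\sN(0,1)$ and $X\mid Y\sim\sN(\gamma Yv,I_d)$. Lemma~\ref{lem:close}(a) gives $Q\approx_{\eta,\,2e^{-N}}P'$.

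A direct calculation shows that
\[
\frac{\mathrm dP'}{\mathrm dP_{\gamma v}}(x,y)=\exp\Bigl\{\frac{\gamma^2}2\bigl((v^\top x)^2-y^2\bigr)\Bigr\}.
\]
This lies within $e^{\pm\rho^2/2}$ on the set where $|v^\top x|,|y|\le\Lambda$. Under either law, $v^\top x$ and $y$ are centered Gaussians with variance at most $2$, so the complement of this set has mass at most $4e^{-4N}$. Lemma~\ref{lem:close}(c) gives $P'\approx_{\rho^2,\,4e^{-4N}}P_{\gamma v}$.

We have $\eta\le N$ and $2\eta+\rho^2\le\lambda/4+4N^{-2}+\lambda/24\le\lambda/2$. By Lemma~\ref{lem:close}(b,d), we obtain samples within $3e^{-N}$ of a member of $\cR(P_{\gamma v},\epsilon)$.

For Theorem~\ref{thm:reg}, a successful estimate is within $\gamma/8$ of $\gamma v$. For Theorem~\ref{thm:cov}, note that $P_{\gamma v}=\sN(0,\Sigma)$ in dimension $d+1$, with
\[
\Sigma=\begin{pmatrix}I_d&\gamma v\\\gamma v^\top&1+\gamma^2\end{pmatrix},\qquad\|\Sigma\|_{\rm op}\le4.
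\]
Relative error $\gamma/8$ implies $\|\widehat\Sigma-\Sigma\|_{\rm op}\le\gamma/2$, so the first $d$ entries of the last column of $\widehat\Sigma$ are within $\gamma/2$ of $\gamma v$. In both cases we divide by $\gamma$ and apply Lemma~\ref{lem:decode}. \qed

\subsection{List decoding: Proof of Theorem~\ref{thm:list}}

Now let $\rho=N^{1/4}$ and $P=\sN(\rho k^{-1/2}\mathbf1,I_k)$. Sample a table by Proposition~\ref{prop:table} and run the algorithm of Appendix~\ref{app:tilt}, with Step 2 replaced by the following. Draw $g''$ uniformly from $\cC$ and $x'\sim P$. Choose each $\pi_i$ uniformly subject to $\pi_i(\cell_i(g''_i,0))=\bin(x'_i)$.

Suppose first that the table has law $\Pi_s$. The non-hidden entries again become independent standard Gaussians. By \eqref{eq:cross}, the event that $g''=g$ and $T=0$ has probability at least $1/(2|\cC|)$, and it is independent of $x'$. On this event the hidden entries have density
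\[
\phi_k(x)\prod_{i=1}^k\E\Bigl[e^{\rho G/\sqrt k-\rho^2/(2k)}\Bigm|G\in I_{\bin(x_i)}\Bigr]\ge\phi_k(x)\,e^{\rho\bar\psi(x)-\rho^2/2},
\]
by Jensen's inequality. On the set $\cG$ of \eqref{eq:good}, the right side is at least $e^{-1}$ times the density of $P$.

Write $\sN(\rho v,I_d)=P_1+P_2$, where $P_1$ is the restriction to the event that the hidden entries lie in $\cG$. We have shown that the output law is at least $e^{-r}P_1$. By Proposition~\ref{prop:table}, the actual output is within $k2^{-2N}$ of a law $Q'\ge e^{-r-N^{-2}}P_1\ge2\alpha P_1$, where the last step uses \eqref{eq:params}.

By \eqref{eq:bad}, $P_2$ has mass at most $e^{-3N}$. The normalization of $Q'+2\alpha P_2$ is thus within $e^{-3N}$ of $Q'$, and it is at least $\alpha\,\sN(\rho v,I_d)$. Finally, $\{\log(1/\alpha)\}^{1/(4\delta)}=(\log d)^{1/4}\le\rho/2$. We divide every element of the list by $\rho$ and apply Lemma~\ref{lem:decode} to each. \qed

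\section{Auxiliary lemmas}\label{app:aux}

\subsection{Proof of Lemma~\ref{lem:regular}}

If $x\ne x'$ in $\{0,1\}^m$, then $\sum_j(x_j-x'_j)a_j$ is uniform on $\bA$, because some coefficient is $\pm1$. By the leftover hash lemma \cite{HILL99}, the expected distance in (a) is at most $\frac12(q^N/2^m)^{1/2}\le2^{-3N}$. By Markov's inequality, (a) fails with probability at most $2^{-N}$.

For (b), fix $s'\ne s$. The constant coefficient of $a_j(s-s')$ is uniform on a nonzero subgroup of $\Z_q$. That subgroup has order at least $3$, since $q$ is odd. The coefficient thus lies in $[-2B,2B]$ with probability at most $1/3+4B/q\le1/2$. So $s'$ passes all $m$ tests with probability at most $2^{-m}$, and a union bound gives failure probability at most $q^N2^{-m}\le2^{-6N}$. \qed

\subsection{Proof of Lemma~\ref{lem:close}}

Part (a) holds because kernels and mixtures preserve inequalities between measures and do not increase total variation.

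For (b), let $hP$ and $P'$ be the measures witnessing the two hypotheses, where $e^{-\eta}\le h\le e^\eta$ everywhere. Put $z=\int h\,\mathrm dP'\in e^{\pm\eta}$ and $Q''=hP'/z$. Then $Q''$ lies within a factor $e^{\pm(2\eta+\eta')}$ of $R$. Also $\|hP-hP'\|_1\le2e^\eta\nu'$ and $\|hP'-Q''\|_1=|z-1|\le2e^\eta\nu'$. Hence $\TV(hP,Q'')\le2e^\eta\nu'$.

For (c), let $Q'$ equal $P$ outside $\cG$ and $Q\cdot P(\cG)/Q(\cG)$ on $\cG$. On $\cG$, the ratio $\mathrm dQ'/\mathrm dP$ has average one and varies by a factor at most $e^{2\eta}$, so it lies within $e^{\pm2\eta}$. The measures $Q$ and $Q'$ share mass at least $\min\{P(\cG),Q(\cG)\}\ge1-\nu$.

For (d), the witness $Q'$ satisfies $(1-\epsilon)P=e^{-\lambda}P\le e^{-\lambda/2}Q'\le P$, which is the condition in \eqref{eq:model}. \qed

\subsection{Gaussian quantization}

\begin{lemma}\label{lem:quant}
For $x\sim\sN(0,I_k)$ and $y>0$, we have $\bP\bigl(\sum_i|x_i-\psi(\bin(x_i))|>y\bigr)\le e^{1-y}$.
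\end{lemma}

\begin{proof}
Let $W=|G-\psi(\bin(G))|$, and let $z\in[2,\sqrt{2\log M}]$ be the left endpoint of $I_M$. By the Mills ratio bound, every bounded interval $I_b$ has length at most $1/(M\phi_1(z))\le1/z\le1$. On such an interval, $e^W-1$ is at most twice the length. These lengths sum to $2z$.

Given $G>z$, the excess $G-z$ is stochastically dominated by an exponential variable of rate $z$. So $W\le(G-z)+1/z$ on $I_M$, and $\E[e^W\mid G\in I_M]\le e^{1/z}z/(z-1)\le4$. The same holds on $I_1$ by symmetry. Altogether $\E e^W\le1+(4z+6)/M\le1+1/k$. The claim follows from Markov's inequality and independence.
\end{proof}

\end{document}
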